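\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Pattern Rigidity without the Hilbert--Smith Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F67 (Primary), 22D05, 57S10}

\begin{abstract}
Let $G$ be a hyperbolic Poincar\'e duality group, $H$ an infinite quasiconvex subgroup of infinite index, and $\LL$ the family of translates of the limit set of $H$. We give a short proof of Mj's pattern rigidity theorem, and remove its hypothesis on the Hausdorff dimension of $\partial G$.\\
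a) $G$ has finite index in every uniform group of quasi-isometries that contains $G$ and preserves $\LL$.\\
b) When $H$ is codimension one and filling, $G$ has finite index in the group of all homeomorphisms of $\partial G$ that preserve $\LL$.

The proof averages a fundamental cycle over the automorphism group of a locally finite graph, and then counts orbits of simplices modulo a prime power. It uses no form of the Hilbert--Smith conjecture, no dimension-raising theorem and no analysis on $\partial G$.

Statement (a) was also asserted for locally compact groups in place of uniform ones. We give a counterexample to that version, and prove that such groups are nevertheless discrete and commensurate $G$.
\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}

\subsection{Statement of Results}
This paper is about the symmetries of a pair $(G,H)$, where $G$ is a hyperbolic group and $H$ is an infinite quasiconvex subgroup of infinite index. The $G$-translates of the limit set of $H$ form a \emph{pattern} $\LL$ in $\partial G$. As in \cite{Mj}, we write $PP(G,H)$ for the group of homeomorphisms of $\partial G$ that permute $\LL$, and $PPQI(G,H)$ for the subgroup induced by quasi-isometries. A subgroup of $PPQI(G,H)$ is \emph{uniform} if its elements are induced by quasi-isometries with common constants. The pattern rigidity problem of Mosher--Sageev--Whyte \cite{MSW} leads to the following question.

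\begin{question}
If $G\le Q\le PP(G,H)$, when is the index $[Q:G]$ finite?
\end{question}

For lattices in rank one Lie groups, pattern rigidity was studied by Schwartz \cite{Sch}, Biswas--Mj \cite{BMj} and Biswas \cite{Bi}. Filling curves on surfaces were treated by Casson--Bleiler \cite{CB} and Kapovich--Kleiner \cite{KK}. Mj \cite[Theorems 3.9, 4.8, 4.10]{Mj} proved the next theorem assuming that some visual metric on $\partial G$ has Hausdorff dimension less than $\dim\partial G+2$. We do not need that assumption.

\smallskip

\noindent{\bf Theorems \ref{uniform} and \ref{topological}.} \emph{Let $G$ be a hyperbolic Poincar\'e duality group, and let $H\le G$ be infinite, quasiconvex and of infinite index.\\
a) If $G\le Q\le PPQI(G,H)$ and $Q$ is uniform, then $[Q:G]<\infty$.\\
b) If $H$ is codimension one and filling, then $[PP(G,H):G]<\infty$.}

\smallskip

In \cite[Corollary 3.10]{Mj}, the conclusion of (a) is also claimed for every $Q$ that is locally compact in the uniform topology. That claim is false, even under the dimension hypothesis (Example \ref{twist}). Its proof shows that $Q$ is discrete, and then invokes an argument that needs uniformity. The remaining conclusions are true, again without the dimension hypothesis.

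\smallskip

\noindent{\bf Theorem \ref{lc}.} \emph{With $G,H$ as above, every locally compact group $Q$ with $G\le Q\le PPQI(G,H)$ is discrete and commensurates $G$. In particular, $[Q:G]<\infty$ if and only if $G$ is a lattice in $Q$.}

\smallskip

The proof in \cite{Mj} passes through a case of the Hilbert--Smith conjecture. Following Repov\v s--\v S\v cepin \cite{RS} and Martin \cite{Mar}, it bounds the Hausdorff dimension of an orbit space by quasisymmetric analysis, and compares the bound with Yang's dimension-raising theorem \cite{Ya}. It also uses the Newman--Smith theorem for cohomology manifolds. Later work takes the same route: Bader--Furman--Sauer \cite{BFS} quote Mj's result, and Margolis--Shepherd--Stark--Woodhouse \cite{MSSW} use the Hilbert--Smith conjecture in dimensions at most three. A recent preprint of OpenAI \cite{OAI} presents a proof of that conjecture for all manifolds, using Witt groups of sheaves. It would remove the dimension hypothesis when $\partial G$ is a manifold, which $\partial G$ need not be.

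Our proof has three ingredients.\\
1) The group $Q$ acts on a locally finite graph $\Gamma$ on which $G$ acts properly and cocompactly.\\
2) Averaging the fundamental cycle of $G$ gives a rational cycle on a Rips complex of $\Gamma$, invariant under all orientation-preserving automorphisms. There are finitely many orbits of simplices, so its coefficients have a common denominator $M$.\\
3) If a small pro-$p$ cyclic group of automorphisms had infinite image in $\Homeo(\partial G)$, then counting orbits of simplices would show that every power of $p$ divides $M$.

Beyond textbook material we quote only the basic results of Bestvina--Mess \cite{BM} on $\partial G$. We do not need to know that $\partial G$ is a homology manifold. The little Smith theory required is proved in Lemma \ref{smith}. We neither use nor reprove the Hilbert--Smith theorem of \cite{Mj}, and we do not treat the analogues given there for cusped manifolds.

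Several ideas are borrowed. The graph in (1) is a Cayley--Abels graph \cite{KM}. Step (3) adapts the degree argument of Newman \cite{Ne,Dr} and Smith \cite{Sm}. The argument of \cite{OAI} also sets a denominator fixed in advance against divisibility by powers of $p$, there for signature classes. Counting separating limit sets in Section \ref{filling} is Mj's idea, and we use it in the four-point form of Bowditch \cite{Bo1}. The use of the cycle in (2) as a replacement for Yang's theorem appears to be new.

\medskip

\noindent{\bf Notation:} Throughout, $G$ is a hyperbolic Poincar\'e duality group over $\Z$ of dimension $n\ge2$. (The existence of $H$ forces $n\ge2$.) Thus $G$ is torsion-free and one-ended. We put $m=n-1$ and $X=\partial G$, and fix a visual metric $d$ on $X$. We regard $G$ as a subgroup of $\Homeo(X)$, which has the uniform topology. The letter $p$ denotes a prime, and $Z^t$ is the fixed set of a map $t\colon Z\to Z$.

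\subsection{Boundary Dynamics and Patterns}
We use the following standard properties of the action of $G$ on $X$; see \cite[\S8.2]{Gr} and \cite{Bo2}.
\begin{itemize}
\item[(D1)] If $g_i\in G$ tends to $x\in X$, then a subsequence of the maps $g_i$ tends to the constant $x$, locally uniformly off some point. In particular $G$ is discrete in $\Homeo(X)$.
\item[(D2)] Each $g\ne1$ has two fixed points $g^\pm$, and $g^j\to g^+$ locally uniformly off $g^-$. The pairs $(g^+,g^-)$ are dense in $X\times X$. Hence any proper closed subset of $X$ has a translate inside any nonempty open set.
\item[(D3)] There is $\epsilon_0>0$ such that every triple of distinct points has an $\epsilon_0$-separated translate.
\item[(D4)] For each $x\in X$ there are $g_j\in G$ and $a\ne b$ in $X$ such that $g_jx\to a$, while $g_j\to b$ locally uniformly off $x$.
\end{itemize}

Fix a word metric on $G$. Let $S_j$ be the set of boundary maps of $(j,j)$-quasi-isometries $G\to G$, and let $C_j$ be the set of boundary maps of those that fix $1$. Then
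\[
S_j=GS_jG=GC_j .
\]
The set $C_j$ is compact. Indeed, a sequence of $(j,j)$-quasi-isometries fixing $1$ has a subsequence that is eventually constant on each ball, and the boundary maps then converge uniformly by stability of quasigeodesics. A group is uniform exactly when it lies in some $S_j$.

\begin{lemma}\label{null}
The members of $\LL$ are proper closed subsets of $X$ with at least two points. For each $\epsilon>0$, only finitely many of them have diameter at least $\epsilon$.
\end{lemma}

\begin{proof}
The limit set $L$ of $H$ is closed and contains $h^\pm$ for $1\ne h\in H$. By quasiconvexity, a geodesic with both ends in $gL$ stays uniformly close to $gH$. If its ends are at least $\epsilon$ apart, it meets a ball about $1$ whose radius depends only on $\epsilon$. So only finitely many cosets $gH$ satisfy $\diam gL\ge\epsilon$. As there are infinitely many cosets, $L\ne X$.
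\end{proof}

\subsection{Cohomology of the Boundary and Periodic Maps}\label{cohomology}
We use sheaf cohomology, which agrees with \v Cech cohomology on compact metrizable spaces. We recall two general facts \cite[Chapter II]{Br2}. First, cohomology turns inverse limits of compact spaces into direct limits. Second, if $Z$ is compact metrizable and has covering dimension $\dim Z\le m$, then $H^{m+1}(Z;\cdot)=0$, so $H^m(Z;\cdot)$ is right exact on sheaves. In particular, restriction from $Z$ to a closed subset is onto in degree $m$.

Let $G$ act properly and cocompactly on a connected, locally finite simplicial graph $\Gamma$, and identify $\partial\Gamma$ with $X$. Let $Y$ be the barycentric subdivision of a Rips complex on the vertices of $\Gamma$, with parameter large enough that $Y$ is contractible \cite[III.$\Gamma$.3.23]{BH}. Then $Y$ is locally finite, $G$ acts on it freely and cocompactly, and $\overline Y=Y\cup X$ is compact.

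\begin{theorem}[Bestvina--Mess {\cite[\S\S1, 3]{BM}}]\label{bm}
The space $X$ has dimension $m$, and the connecting map $\delta\colon H^m(X;\Z)\to H^n_c(Y;\Z)$ of the pair $(\overline Y,X)$ is an isomorphism. If $X$ has no cut point, then it is locally connected.
\end{theorem}

Bestvina and Mess use the Rips complex of a Cayley graph. The statement passes to $Y$ by naturality, because a $G$-homotopy equivalence between the two complexes is a proper homotopy equivalence and extends by the identity of $X$.

Now $H^n_c(Y;\Z)=H^n(G;\Z G)\cong\Z$. Fix a generator $\xi$ of $H^m(X;\Z)$. We say that $\xi$ \emph{descends} to a quotient of $X$ if it is pulled back from an integral class on that quotient. By right exactness, $H^m(X;\F_p)$ is a line, spanned by the reduction of $\xi$.

\begin{lemma}\label{proper}
If $B$ is a proper closed subset of $X$, then $H^m(B;\F_p)=0$.
\end{lemma}

\begin{proof}
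Since $m\ge1$, the class $\xi$ vanishes on a closed neighborhood of a point. By (D2) this neighborhood contains a translate $gB$. The restriction $H^m(X;\F_p)\to H^m(gB;\F_p)$ is then both zero and onto.
\end{proof}

The next lemma is classical Smith theory; compare \cite[Chapter III]{Br1}. In the top degree its proof is short.

\begin{lemma}\label{smith}
1) If $t\in\Homeo(X)$ has finite order greater than one, then $\xi$ does not descend to $X/\langle t\rangle$.\\
2) If $B$ is a proper closed subset of $X$ and $k\in\Homeo(B)$ satisfies $k^{p^s}=1$, then $H^m(B/\langle k\rangle;\Z/p^j)=0$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Let $Z$ be compact metrizable with $\dim Z\le m$, and let $t\in\Homeo(Z)$ satisfy $t^p=1$. Write $\pi\colon Z\to Z'=Z/\langle t\rangle$ and $\iota\colon Z^t\to Z'$ for the natural maps. Off $Z^t$ the map $\pi$ is a local homeomorphism. So $Z'$ is a countable union of compact sets that embed in $Z$, and $\dim Z'\le m$ by the sum theorem.

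Summation over $\langle t\rangle$, that is $f\mapsto\sum_{i=0}^{p-1}f\circ t^i$, defines a map $\pi_*\F_p\to\F_p$ of sheaves on $Z'$. On stalks it is onto at free orbits and zero at fixed points. Thus $\pi_*\F_p\to\F_p\to\iota_*\F_p\to0$ is exact. The map $\pi$ is closed with finite fibers, so $H^m(Z';\pi_*\F_p)=H^m(Z;\F_p)$. Right exactness now gives an exact sequence
\begin{equation}\label{transfer}
H^m(Z;\F_p)\xrightarrow{\ \tr\ }H^m(Z';\F_p)\longrightarrow H^m(Z^t;\F_p),
\qquad \pi^*\circ\tr=\sum_{i=0}^{p-1}(t^*)^i .
\end{equation}

1) Replacing $t$ by a power, we may assume that it has prime order $p$. Take $Z=X$. By Lemma \ref{proper} the last term of \eqref{transfer} vanishes, so $\tr$ is onto. On the line $H^m(X;\F_p)$ we have $(t^*)^p=1$, hence $t^*=1$, hence $\pi^*\circ\tr=0$. So $\pi^*=0$ modulo $p$, whereas $\xi$ is nonzero modulo $p$.

2) If $H^m(Z;\F_p)=0$, then its quotient $H^m(Z^t;\F_p)$ vanishes, and so does $H^m(Z';\F_p)$ by \eqref{transfer}. Starting from Lemma \ref{proper}, apply this to each map in
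\[
B\to B/\langle k^{p^{s-1}}\rangle\to\dots\to B/\langle k^p\rangle\to B/\langle k\rangle .
\]
This proves the case $j=1$. The general case follows by induction from the coefficient sequences $0\to\Z/p^{j}\to\Z/p^{j+1}\to\F_p\to0$.
\end{proof}

\section{Invariant Fundamental Cycles}

\subsection{Averaging}
Keep $\Gamma$ and $Y$ as in Section \ref{cohomology}. With the topology of pointwise convergence, $A=\Aut(\Gamma)$ is a totally disconnected locally compact group acting continuously on $\overline Y$. Stabilizers of simplices are compact and open, and $G$ is discrete and cocompact in $A$.

The vertices of a simplex of $Y$ are ordered by inclusion. This orients the simplices $A$-invariantly, and shows that an element preserving a simplex fixes it pointwise. We treat chains and cochains as functions on simplices. Chains may have infinite support, while cochains have finite support. If $z$ is an $n$-cycle and $c$ an $n$-cocycle, then $\langle c,z\rangle=\sum_\sigma c(\sigma)z(\sigma)$ depends only on $z$ and the class of $c$ in $H^n_c(Y)$.

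Fix a vertex of $\Gamma$, and let $K_r\le A$ be the pointwise stabilizer of the $r$-ball about it.

\begin{lemma}\label{descend}
The class $\xi$ descends to $X/K_r$ for some $r$.
\end{lemma}

\begin{proof}
The groups $K_r$ are compact and decrease to $\{1\}$. By compactness, $X\to\varprojlim X/K_r$ is a continuous bijection, hence a homeomorphism. So $H^m(X;\Z)=\varinjlim H^m(X/K_r;\Z)$.
\end{proof}

Fix such an $r$. The stabilizer $A^+$ of $\xi$ in $A$ has index at most two. It contains $K_r$, so it is open.

\begin{prop}\label{cycle}
There is an $A^+$-invariant integral $n$-cycle $z$ on $Y$ such that $M=\langle\delta\xi,z\rangle$ is nonzero.
\end{prop}

\begin{proof}
The group $G^+=G\cap A^+$ acts trivially on $H^n_c(Y;\Z)$, so it is an orientable Poincar\'e duality group. A fundamental cycle of the finite complex $Y/G^+$ lifts to a $G^+$-invariant integral cycle $z_0$ on $Y$. Evaluation on $z_0$ is the duality isomorphism $H^n(G^+;\Z G^+)\to H_0(G^+;\Z G^+)=\Z$; see \cite[VIII.10]{Brn}. So we may assume $\langle\delta\xi,z_0\rangle=1$. Then $\langle\delta\xi,az_0\rangle=1$ for every $a\in A^+$.

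Since $G^+$ is discrete and cocompact in $A^+$, the group $A^+$ is unimodular, and Haar measure induces an invariant probability measure $\nu$ on $A^+/G^+$ \cite[Chapter I]{Ra}. Put
\[
z_1(\sigma)=\int_{A^+/G^+}z_0(a^{-1}\sigma)\,d\nu(aG^+).
\]
This is an $A^+$-invariant real cycle with $\langle\delta\xi,z_1\rangle=1$.

Fix $\sigma$. Its stabilizer in $A^+$ acts freely on $A^+/G^+$, because $G$ acts freely on simplices. The orbits are open, hence finite in number, and by unimodularity they all have the same measure. The integrand takes a constant integer value on each orbit. So $z_1(\sigma)$ is rational.

Finally, $z_1$ takes only finitely many values, because there are finitely many orbits of simplices. Let $M$ be a common denominator of these values, and put $z=Mz_1$.
\end{proof}

\subsection{Automorphism Groups of Graphs}

\begin{theorem}\label{graph}
Let $G$ act properly and cocompactly on a connected, locally finite simplicial graph $\Gamma$. Then $\Aut(\Gamma)\to\Homeo(X)$ has open kernel, and $G$ has finite index in its image.
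\end{theorem}

\begin{proof}
By cocompactness, $A$ is a finite union of double cosets $GaK_r$. So it suffices to show that $K_r$ acts trivially on $X$.

Suppose that some element of $K_r$ does not. The closed subgroup it generates is procyclic, and so is the product of its Sylow subgroups. One of these acts nontrivially on $X$. Call it $K$; it is an abelian pro-$p$ group, topologically generated by an element $k$. Since $K\le K_r$, the class $\xi$ descends to a class $\bar\xi$ on $X/K$.

Take $z$ and $M$ from Proposition \ref{cycle}. Let $p^s$ be the largest power of $p$ dividing $M$, and put
\[
h=k^{p^s},\qquad R=\Z/p^{s+1},\qquad B=X^h,\qquad F=Y^h .
\]
By Lemma \ref{smith}(1), $k$ has infinite order on $X$. Hence $B\ne X$. The orbits of $K$ in $B$ are those of $\langle k\rangle$, so Lemma \ref{smith}(2) gives $H^m(B/K;R)=0$.

The set $F$ is a subcomplex of $Y$, and $F\cup B=\overline Y^h$ is compact and $K$-invariant. The inclusion of compact pairs $((F\cup B)/K,\,B/K)\subset(\overline Y/K,\,X/K)$ gives a commutative square
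\[
\begin{CD}
H^m(X/K;R) @>\delta>> H^n_c(Y/K;R)\\
@VVV @VVV\\
0=H^m(B/K;R) @>\delta>> H^n_c(F/K;R).
\end{CD}
\]
So the reduction of $\delta\bar\xi$ vanishes on $F/K$. The space $Y/K$ is a locally finite cell complex whose cells are the $K$-orbits of simplices. We can therefore represent this class by a finitely supported cellular cocycle that is zero on $F/K$. Its pullback to $Y$ is a finitely supported, $K$-invariant, $R$-valued cocycle $c$. It vanishes on $F$ and represents the reduction of $\delta\xi$. Thus
\[
M\equiv\sum_{\sigma\not\subset F}c(\sigma)z(\sigma)\pmod{p^{s+1}} .
\]
The summand is constant on $K$-orbits. The size of each orbit is a power of $p$, and for $\sigma\not\subset F$ it exceeds $p^s$, because $k^{p^s}$ moves $\sigma$. Hence $p^{s+1}$ divides $M$, a contradiction.
\end{proof}

\section{Pattern Preserving Groups}

\subsection{Uniform Groups}
Both parts of the main theorem come from the following criterion.

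\begin{prop}\label{criterion}
Let $G\le Q\le PP(G,H)$. Suppose that $Q=GC$ for a subset $C\subset Q$ such that $C^{-1}$ is equicontinuous. Then $[Q:G]<\infty$.
\end{prop}

\begin{proof}
For $L\in\LL$, equicontinuity gives a positive lower bound for the diameters of the sets $fL$ with $f\in C$. By Lemma \ref{null} these sets are finite in number. Hence each $Q$-orbit of finite tuples in $\LL$ is a finite union of $G$-orbits.

By (D2) there is a pair $v_0=(L_1,L_2)$ of disjoint members of $\LL$. Let $V=Qv_0$. If $g\ne1$ in $G$ preserves a closed set with at least two points, that set contains $g^+$. So $G$ acts freely on $V$.

Choose a finite set $E\subset V$ that meets every $G$-orbit and contains $gv_0$ for every $g$ in a finite generating set of $G$. Let $\Gamma$ have vertex set $V$ and edges $\{qv_0,qv\}$, where $q\in Q$ and $v\in E\setminus\{v_0\}$. This graph is connected, and $Q$ acts on it. It has finitely many $G$-orbits of vertices and of edges. As $G$ acts freely on $V$, the graph is locally finite and the action of $G$ is proper and cocompact.

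By Theorem \ref{graph}, it remains to check that the action of $Q$ on $\partial\Gamma=X$ is the given one. Let $q\in Q$, let $g_i\to x\in X$, and let $x'\in\partial\Gamma$ be the limit of $qg_iv_0$. After passing to a subsequence, $qg_iv_0=g_i'(L_1',L_2')$ for a fixed vertex $(L_1',L_2')$ and elements $g_i'\to x'$ of $G$. By (D1) we may assume that $g_i\to x$ off a point $y$ and $g_i'\to x'$ off a point $y'$, locally uniformly.

One of $L_1,L_2$ misses $y$, say $L_1$. Then the sets $g_i'L_1'=qg_iL_1$ shrink to the point $q(x)$. But $L_1'$ contains a point other than $y'$, and its images under $g_i'$ tend to $x'$. So $x'=q(x)$.
\end{proof}

\begin{theorem}\label{uniform}
If $G\le Q\le PPQI(G,H)$ and $Q$ is uniform, then $[Q:G]<\infty$. In particular $Q$ commensurates $G$.
\end{theorem}

\begin{proof}
For some $j$ we have $Q=G(Q\cap C_j)$. The set $C_j^{-1}$ is compact, hence equicontinuous. Apply Proposition \ref{criterion}.
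\end{proof}

\subsection{Locally Compact Groups}
This subsection is not needed for Theorem \ref{topological}. The first step of the proof below is Mautner's argument \cite{Mau}. The second is an argument with shortest words, of the kind used in \cite{AGW,Re}.

\begin{theorem}\label{lc}
If $G\le Q\le PPQI(G,H)$ and $Q$ is locally compact, then $Q$ is discrete and commensurates $G$. In particular, $[Q:G]<\infty$ if and only if $G$ is a lattice in $Q$.
\end{theorem}

\begin{proof}
Being locally compact, $Q$ is closed in $\Homeo(X)$. So each $Q\cap C_j$ is compact.

\smallskip
\emph{Step 1: if a sequence of $G$-conjugates of $u\in Q$ tends to $1$, then $u=1$.} The countably many compact sets $g(Q\cap C_j)$ cover $Q$. By Baire's theorem some $W=Q\cap S_j$ has nonempty interior. Its image $\Omega$ in $G\backslash Q$ is compact, has nonempty interior, and is invariant under right translation by $G$.

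Left Haar measure descends to a Radon measure $\mu$ on $G\backslash Q$, which each right translation multiplies by a constant. For elements of $G$ that constant is $1$, since $0<\mu(\Omega)<\infty$. Hence the continuous function
\[
\ell(q)=\mu(\Omega q\mathbin{\triangle}\Omega)
\]
is invariant under conjugation by $G$. Its zero set $Q'$ is a group with $G\subset Q'\subset W^{-1}W$, so $Q'$ is uniform. By Theorem \ref{uniform}, $[Q':G]<\infty$, and so $Q'$ is discrete. If conjugates of $u$ tend to $1$, then $\ell(u)=0$. These conjugates then lie in $Q'$, and therefore $u=1$.

\smallskip
\emph{Step 2: $Q$ is discrete.} Let $N$ be a compact neighborhood of $1$ in $Q$, and put
\[
N_r=\{q\in Q: g^{-1}qg\in N\text{ for all }g\in G\text{ with }|g|\le r\}.
\]
Given $q\ne1$, use (D2) to find $g$ with $q(g^+)\ne g^+$. Then $g^{-j}qg^j$ tends to the constant $g^-$ on $X\setminus\{g^-\}$, so it leaves $N$. Thus the compact neighborhoods $N_r$ decrease to $\{1\}$, and they form a basis at $1$.

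Suppose that $q_i\to1$ with $q_i\ne1$. Let $g_i\in G$ be a shortest element with $u_i=g_i^{-1}q_ig_i\notin N$. Then $|g_i|\to\infty$. Write each $g_i$ as a geodesic word. Pass to a subsequence so that, for each $r\ge0$, the last $r+1$ letters of $g_i$ eventually spell a fixed element $h_r$. By minimality of $|g_i|$,
\[
h_ru_ih_r^{-1}\in N_r\quad\text{for all large }i.
\]
The case $r=0$ lets us assume that $u_i\to u\in Q$, and $u\ne1$ because $u_i\notin N$. But $h_ruh_r^{-1}\in N_r$ for every $r$, contrary to Step 1.

\smallskip
\emph{Step 3: $Q$ commensurates $G$.} Each $Q\cap C_j$ is now finite. If $q\in Q\cap S_j$, then $GqG\subset G(Q\cap C_j)$ is a finite union of cosets of $G$. This says that $G\cap q^{-1}Gq$ has finite index in $G$. The same holds for $q^{-1}$.
\end{proof}

\section{Filling Subgroups and Topological Pattern Rigidity}\label{filling}

\subsection{Separating Limit Sets}

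\begin{defn}
A set $L\in\LL$ \emph{separates} two subsets of $X$ if they lie in distinct components of $X\setminus L$. The subgroup $H$ is \emph{codimension one and filling} if any two distinct points of $X$ are separated by a member of $\LL$.
\end{defn}

The space $X$ has no cut point. Otherwise it would be the union of two proper closed sets meeting in one point, and Lemma \ref{proper} with the Mayer--Vietoris sequence would give $H^m(X;\F_p)=0$. So $X$ is locally connected, by Theorem \ref{bm}.

This has two consequences. The components of each $X\setminus L$ are open. Also, for $e\in X$, the space $X\setminus\{e\}$ is connected, locally connected and locally compact, so each of its compact subsets lies in a compact connected subset.

\begin{lemma}\label{count}
Let $H$ be codimension one and filling.\\
1) If $u,w\ne x$, then infinitely many members of $\LL$ separate $\{x\}$ from $\{u,w\}$.\\
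2) For each $\eta>0$, only finitely many members of $\LL$ separate some two sets that both have diameter at least $\eta$.
\end{lemma}

\begin{proof}
1) Take $g_j,a,b$ as in (D4), and let $L\in\LL$ separate $a$ from $b$. Since components are open, $g_j^{-1}L$ separates $\{x\}$ from $\{u,w\}$ for all large $j$. Since $b\notin L$, the sets $g_j^{-1}L$ shrink to $x$. Each has positive diameter, so infinitely many of them are distinct.

2) Otherwise, by Lemma \ref{null}, a sequence $L_i$ of such members shrinks to a point $e$. Choose a compact connected set $D\subset X\setminus\{e\}$ containing all points at distance at least $\eta/3$ from $e$. Every set of diameter at least $\eta$ meets $D$. For large $i$, the set $D$ lies in one component of $X\setminus L_i$, a contradiction.
\end{proof}

\subsection{Pattern Rigidity}

\begin{theorem}[Topological Pattern Rigidity]\label{topological}
If $H$ is codimension one and filling, then $[PP(G,H):G]<\infty$. Hence $G$ has finite index in every group of pattern-preserving homeomorphisms or quasi-isometries that contains it.
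\end{theorem}

\begin{proof}
Let $C$ consist of the elements of $PP(G,H)$ that carry some $\epsilon_0$-separated triple to an $\epsilon_0$-separated triple. Then $C=C^{-1}$, and $PP(G,H)=GC$ by (D3). By Proposition \ref{criterion} it suffices to show that $C$ is equicontinuous.

If it is not, there are $\eta\in(0,\epsilon_0]$, elements $f_i\in C$, and points $x_i,y_i\to x$ with $d(f_ix_i,f_iy_i)\ge\eta$. Pass to a subsequence along which the triples witnessing $f_i\in C$ converge. Two points of the limiting triple differ from $x$. So we have $u_i\to u\ne x$ and $w_i\to w\ne x$ with $d(f_iu_i,f_iw_i)\ge\eta$.

Let $n_i$ be the number of members of $\LL$ that separate $\{x_i,y_i\}$ from $\{u_i,w_i\}$. By Lemma \ref{count}(1) and openness of components, $n_i\to\infty$. But $n_i$ is also the number of members that separate $\{f_ix_i,f_iy_i\}$ from $\{f_iu_i,f_iw_i\}$, and this is bounded by Lemma \ref{count}(2).
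\end{proof}

\section{An Example and a Consequence}

\subsection{Local Compactness Does Not Give Finite Index}

\begin{example}\label{twist}
Let $G$ be the fundamental group of a closed orientable hyperbolic surface. Its boundary is a circle, with a visual metric of Hausdorff dimension one. Let $H$ be generated by an essential simple closed curve, and let $\tau\in\Aut(G)$ be a Dehn twist about that curve, chosen to fix $H$. The boundary map $\partial\tau$ lies in $PPQI(G,H)$, and $\partial\tau\circ g\circ\partial\tau^{-1}=\tau(g)$ for $g\in G$. No nonzero power of $\tau$ is inner, so $G$ is normal and of infinite index in $Q=\langle G,\partial\tau\rangle$.

The group $Q$ is discrete, hence locally compact. To see this, let $q_i\to1$ in $Q$. For each $g\in G$, the conjugates $q_igq_i^{-1}$ tend to $g$ in the discrete group $G$. As $G$ is finitely generated, $q_i$ centralizes $G$ for large $i$. It then fixes every point $g^+$, so $q_i=1$ by (D2).
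\end{example}

This example has $n=2$. We do not know whether the index in Theorem \ref{lc} can be infinite when $n\ge3$.

\subsection{Totally Disconnected Envelopes}
Theorem \ref{graph} involves no pattern, and it shows that $G$ is graphically discrete in the sense of \cite{MSSW}. For fundamental groups of closed manifolds of dimension at least five with suitably pinched negative curvature, the following form of this statement is due to Bader--Furman--Sauer \cite{BFS}.

\begin{cor}
A totally disconnected locally compact group that contains $G$ as a uniform lattice has a compact open normal subgroup.
\end{cor}

\begin{proof}
Such a group is compactly generated. So it acts on a connected locally finite graph, transitively on vertices and with compact open stabilizers \cite{KM}. The action of $G$ on this graph is proper and cocompact. By Theorem \ref{graph}, the kernel of the action on $X$ is open. The kernel fixes three boundary points, so it has a bounded orbit and is compact.
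\end{proof}

\begin{thebibliography}{MSSW}

\bibitem[AGW]{AGW} J. Auslander, E. Glasner and B. Weiss, \emph{On recurrence in zero dimensional flows}, Forum Math. 19 (2007), 107--114.

\bibitem[BFS]{BFS} U. Bader, A. Furman and R. Sauer, \emph{Lattice envelopes}, Duke Math. J. 169 (2020), 213--278.

\bibitem[BM]{BM} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem[Bi]{Bi} K. Biswas, \emph{Flows, fixed points and rigidity for Kleinian groups}, Geom. Funct. Anal. 22 (2012), 588--607.

\bibitem[BMj]{BMj} K. Biswas and M. Mj, \emph{Pattern rigidity in hyperbolic spaces: duality and PD subgroups}, Groups Geom. Dyn. 6 (2012), 97--123.

\bibitem[Bo1]{Bo1} B. H. Bowditch, \emph{A topological characterisation of hyperbolic groups}, J. Amer. Math. Soc. 11 (1998), 643--667.

\bibitem[Bo2]{Bo2} B. H. Bowditch, \emph{Convergence groups and configuration spaces}, in Geometric Group Theory Down Under, de Gruyter, 1999, 23--54.

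\bibitem[Br1]{Br1} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[Br2]{Br2} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[Brn]{Brn} K. S. Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem[CB]{CB} A. Casson and S. Bleiler, \emph{Automorphisms of Surfaces after Nielsen and Thurston}, Cambridge Univ. Press, 1988.

\bibitem[Dr]{Dr} A. Dress, \emph{Newman's theorems on transformation groups}, Topology 8 (1969), 203--207.

\bibitem[Gr]{Gr} M. Gromov, \emph{Hyperbolic groups}, in Essays in Group Theory, Springer, 1987, 75--263.

\bibitem[KK]{KK} M. Kapovich and B. Kleiner, \emph{Hyperbolic groups with low-dimensional boundary}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 647--669.

\bibitem[KM]{KM} B. Kr\"on and R. G. M\"oller, \emph{Analogues of Cayley graphs for topological groups}, Math. Z. 258 (2008), 637--675.

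\bibitem[MSSW]{MSSW} A. Margolis, S. Shepherd, E. Stark and D. Woodhouse, \emph{Graphically discrete groups and rigidity}, arXiv:2303.04843.

\bibitem[Mar]{Mar} G. J. Martin, \emph{The Hilbert--Smith conjecture for quasiconformal actions}, Electron. Res. Announc. Amer. Math. Soc. 5 (1999), 66--70.

\bibitem[Mau]{Mau} F. I. Mautner, \emph{Geodesic flows on symmetric Riemann spaces}, Ann. of Math. 65 (1957), 416--431.

\bibitem[Mj]{Mj} M. Mj, \emph{Pattern rigidity and the Hilbert--Smith conjecture}, Geom. Topol. 16 (2012), 1205--1246; arXiv:0906.4243.

\bibitem[MSW]{MSW} L. Mosher, M. Sageev and K. Whyte, \emph{Quasi-actions on trees II: Finite depth Bass--Serre trees}, Mem. Amer. Math. Soc. 214 (2011).

\bibitem[Ne]{Ne} M. H. A. Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. 2 (1931), 1--8.

\bibitem[OAI]{OAI} OpenAI, \emph{The Hilbert--Smith conjecture in every finite dimension}, preprint, September 2026, \texttt{github.com/openai/math}.

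\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem[Re]{Re} C. D. Reid, \emph{Equicontinuity, orbit closures and invariant compact open sets for group actions on zero-dimensional spaces}, arXiv:1710.00627.

\bibitem[RS]{RS} D. Repov\v s and E. \v S\v cepin, \emph{A proof of the Hilbert--Smith conjecture for actions by Lipschitz maps}, Math. Ann. 308 (1997), 361--364.

\bibitem[Sch]{Sch} R. E. Schwartz, \emph{Symmetric patterns of geodesics and automorphisms of surface groups}, Invent. Math. 128 (1997), 177--199.

\bibitem[Sm]{Sm} P. A. Smith, \emph{Transformations of finite period III. Newman's theorem}, Ann. of Math. 42 (1941), 446--458.

\bibitem[Ya]{Ya} C. T. Yang, \emph{$p$-adic transformation groups}, Michigan Math. J. 7 (1960), 201--218.

\end{thebibliography}

\end{document}
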